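# First-Order Rewritability of Consistent Query Answering under Functional Dependencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a database that violates its integrity constraints, consistent query answering asks whether a query holds in every repair. A central question is when this task can be rewritten into a single first-order query over the inconsistent data. For self-join-free conjunctive queries, the answer is known if all constraints are keys, but the case of arbitrary functional dependencies has remained open. We settle this case. A rewriting exists if and only if the query has neither an *attack cycle*, which generalises the known obstruction for primary keys, nor a *bridge*, a configuration of four facts from one relation. The criterion can be checked in polynomial time. If it holds, a rewriting can be constructed; otherwise the problem is L-hard in data complexity. Our analysis shares an idea with ABox abduction under repair semantics: reasoning about single supporting facts and the facts that block them.

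## 1 Introduction

Consistent query answering addresses the following situation. We are given a database $D$ that may violate a set $\Sigma$ of constraints, and want to know whether a query $q$ holds in every *repair* of $D$, that is, in every maximal consistent subset. The notion goes back to Arenas et al. [1] and is called *AR semantics* in the description logic literature [16]. The problem is often coNP-hard in data complexity [6]. The most useful exception arises when it has a *first-order rewriting*, since a database system can then answer it with one SQL query and without computing any repair.

**Example 1.** A hospital stores its rota in a relation $\mathit{Duty}(\mathit{doctor},\mathit{ward},\mathit{day})$. Every doctor belongs to one ward, and every ward has at most one doctor per day:
$$\mathit{doctor}\to\mathit{ward},\qquad \mathit{ward},\mathit{day}\to\mathit{doctor}.$$
Consider $q_1=\exists z\,\mathit{Duty}(\mathit{ann},\mathit{icu},z)$. A fact that places Ann on another ward excludes all matches of $q_1$ at once. Facts that replace Ann in the ICU on different days never conflict with each other. Hence $q_1$ holds in all repairs iff some fact $\mathit{Duty}(\mathit{ann},\mathit{icu},z)$ is in no conflict, which is a first-order condition.

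The first dependency in this example is not a key, and the schema has no dependency-preserving decomposition into Boyce–Codd normal form. In such schemas, a small change to the query can have a large effect.

**Example 2.** Let $q_2=\exists y,z\,\mathit{Duty}(\mathit{ann},y,z)$, and suppose the rota contains the tuples
$$(\mathit{ann},\mathit{icu},\mathit{mon}),\quad(\mathit{bob},\mathit{icu},\mathit{mon}),\quad(\mathit{bob},\mathit{er},\mathit{tue}),\quad(\mathit{ann},\mathit{er},\mathit{tue}).$$
Bob can replace Ann in either shift, but not in both, so $q_2$ holds in all repairs. Such situations can be linked into arbitrarily long chains, and we will see that $q_2$ has no rewriting.

Which queries have a rewriting is well understood for keys. Following Fuxman and Miller [10] and Wijsen [18], Koutris and Wijsen [13] characterised the rewritable self-join-free conjunctive queries under primary keys. Decidability of this property was later extended to guarded forms of negation [14], to unary foreign keys [12], and to several keys per relation [15]. The last of these is the result closest to ours. Figueira et al. [8] showed that, under primary keys, rewritability of these queries coincides with boundedness of a simple fixpoint algorithm.

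Much less is known for arbitrary functional dependencies (FDs). Chomicki and Marcinkowski [6] gave a rewriting for one-atom queries under a single FD and showed that two FDs can cause coNP-hardness. The problem of *counting* repairs has been classified for all FDs [17, 5]. To the best of our knowledge, however, it has remained open whether rewritability is decidable for self-join-free conjunctive queries under FDs, and which queries have it. The techniques for keys rely on blocks of facts from which a repair keeps at most one, and general FDs have no such blocks.

Part of our analysis parallels an idea that Haak et al. [11] use for ABox abduction in DL-Lite. In that logic, minimal supports of an observation are single assertions and conflicts are pairs. They conclude that the existence of an AR-hypothesis depends only on whether every repair leaves room for one support. They also show that a support which causes no conflict belongs to every repair. (Blocking of supports appears earlier in [6, 3].)

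The same situation arises in our setting once all relations but one are frozen: supports are single facts because the query has no self-joins, and conflicts are pairs because the constraints are FDs. We ask when the facts that block different supports can get in each other's way. Bridges capture exactly the harmful form of this interference.

We give a complete and efficiently decidable classification, summarised in Table 1. Our attack cycles and their lower bound adapt the attack graphs of [13, 18], and the exchange argument in Lemma 16 extends one from the same works. The main new ingredients are bridges and the proof that these two obstructions are the only ones.

| Shape of $(\Sigma,q)$ | Data complexity | First-order rewriting | Recognising the shape |
|---|---|---|---|
| has a bridge | L-hard (T20) | none | in P (T13) |
| has an attack cycle | L-hard (T21) | none | in P (T13) |
| has neither | in $\mathrm{AC}^0$ (T19) | computable (T19) | in P (T13) |

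*Table 1: Consistent query answering for self-join-free conjunctive queries under arbitrary FDs. Labels refer to the corresponding theorems.*

## 2 Preliminaries

We use the standard complexity classes $\mathrm{AC}^0$, L, P and coNP. Hardness for L is meant under first-order reductions.

### 2.1 Functional Dependencies and Queries

Every relation name $R$ has a finite set of *positions*. An *$R$-fact* $f$ assigns a constant $f[A]$ to each position $A$, and a *database* is a finite set of facts. An *FD* on $R$ has the form $X\to A$, for a possibly empty set $X$ of positions and a position $A$. Throughout, $\Sigma$ is a finite set of FDs.

A set $U$ of positions of $R$ *violates* $X\to A$ if $X\subseteq U$ and $A\notin U$. We call $U$ *open* if it violates an FD of $\Sigma$ on $R$, and *closed* otherwise. The set of all positions is closed, and so is every intersection of closed sets. We write $U^+$ for the least closed superset of $U$.

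For $R$-facts $f_1,\dots,f_k$, let $[f_1,\dots,f_k]$ be the set of positions on which they all agree (cf. [2]). Two $R$-facts $f,g$ *conflict* if $[f,g]$ is open. Facts of different relations never conflict. A database is *consistent* if no two of its facts conflict.

A *query* $q$ is a Boolean self-join-free conjunctive query, viewed as a non-empty set of atoms with pairwise distinct relation names. Atoms may contain constants and repeated variables. We use the following terminology.

- A *valuation* $\theta$ maps the variables $\mathrm{var}(q)$ to constants. It is a *match* in $D$ if $\theta(q)\subseteq D$, and $D\models q$ means that a match exists.
- A fact *fits* an atom $F$ if it is $\theta(F)$ for some $\theta$.
- The query $q[x/c]$ results from replacing the variable $x$ by the constant $c$.
- A variable is *private* if it occurs exactly once in $q$. A position of an atom is *visible* if it does not carry a private variable.

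For $W\subseteq\mathrm{var}(q)$, let $\mathrm{pos}_F(W)$ be the set of positions of $F$ that carry a constant or a variable from $W$, and let $C_F=\mathrm{pos}_F(\emptyset)$. We say that $W$ is *closed (open) for $F$* if $\mathrm{pos}_F(W)$ is closed (open). Note that $\mathrm{pos}_F$ commutes with intersection.

If $[\theta,\theta']$ denotes the set of variables on which two valuations agree, then $[\theta(F),\theta'(F)]=\mathrm{pos}_F([\theta,\theta'])$. Thus $\theta(F)$ and $\theta'(F)$ conflict iff $[\theta,\theta']$ is open for $F$.

### 2.2 Repair Semantics

A *repair* of $D$ is a maximal consistent subset of $D$. Every consistent subset extends to a repair, and every fact of $D$ outside a repair conflicts with a fact inside it. We write $D\models_{\mathrm{AR}}q$ if all repairs of $D$ satisfy $q$. The problem $\mathrm{Cert}(\Sigma,q)$ asks, given $D$, whether $D\models_{\mathrm{AR}}q$. A *first-order rewriting* is a first-order sentence that holds in exactly these databases.

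Our lower bounds start from the problem PATHS. Its input is a disjoint union of directed paths with two distinct nodes $s$ and $t$, where $s$ has no predecessor and $t$ has no successor. The question is whether $s$ and $t$ lie on the same path.

**Fact 3.** *PATHS is L-hard. No L-hard problem is definable in first-order logic.*

Indeed, Etessami [7] showed that it is L-hard to decide whether $s$ precedes $t$ on a directed path given by its arcs. Deleting the arc into $s$ and the arc out of $t$ reduces this to PATHS. The second statement holds because parity is in L but not in $\mathrm{AC}^0$ [9].

## 3 Supports, Bridges and Attacks

We first consider one relation at a time, with all others frozen.

**Definition 4.** Let $F\in q$ be an atom over $R$, and let $E$ be a database without $R$-facts. An $R$-fact $f$ is an *$E$-support* if $E\cup\{f\}\models q$.

In abductive terms, $\{f\}$ is a hypothesis for $q$ over $E$. Private variables can be reassigned freely, so every $R$-fact that agrees with an $E$-support on all visible positions of $F$ is itself an $E$-support. The next lemma is the database form of the DL-Lite principle from [11].

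**Lemma 5.** *Let $E$ be consistent and without $R$-facts, and let $D_R$ be a set of $R$-facts. Then $E\cup D_R\not\models_{\mathrm{AR}}q$ iff there is a consistent set $H\subseteq D_R$ without $E$-supports such that every $E$-support in $D_R$ conflicts with a member of $H$.*

*Proof.* Every repair contains $E$, and satisfies $q$ iff it contains an $E$-support. If some repair contains none, its $R$-facts form a suitable $H$. Conversely, a repair that extends $H$ contains no $E$-support. ∎

The first obstruction consists of two supports whose blocking facts exclude each other.

**Definition 6.** Let $F\in q$ be an atom over $R$, let $\theta,\theta'$ be valuations, and let $g,g'$ be $R$-facts. Put $f=\theta(F)$, $f'=\theta'(F)$ and $E=\{\theta(G),\theta'(G)\mid G\in q\setminus\{F\}\}$. The tuple $(\theta,\theta',g,g')$ is a *bridge* for $F$ if

- **(B1)** $E$ is consistent,
- **(B2)** neither $g$ nor $g'$ is an $E$-support,
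- **(B3)** $[f,g]$, $[g,g']$ and $[g',f']$ are open, and
- **(B4)** $[f,g']$, $[g,f']$, $[f,g,f']$ and $[f,g',f']$ are closed.

The definition is symmetric under exchanging $(\theta,g)$ with $(\theta',g')$, and it allows $f$ and $f'$ to conflict. The last two sets in (B4) ensure that copies of a bridge can be chained without unwanted conflicts.

The second obstruction involves two relations.

**Definition 7.** A *split* of $F\in q$ is a set $W\subseteq\mathrm{var}(q)$ that is open for $F$ and closed for all other atoms.

1. The pair $(F,W)$ *attacks* a variable $x$ if there are variables $x_0,\dots,x_j=x$ outside $W$, with $j\ge0$ and $x_0\in\mathrm{var}(F)$, such that consecutive ones occur in a common atom. We call this sequence an *attack path*.
2. A variable is *unattacked* if no split of any atom attacks it.
3. An *attack cycle* consists of distinct atoms $F,G$ with splits $W,W'$ such that $W\cap W'$ is closed for all atoms, $(F,W)$ attacks a variable of $G$, and $(G,W')$ attacks a variable of $F$.

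We call $q$ *tame* (with respect to $\Sigma$) if it has no bridge and no attack cycle. Our main result combines Theorems 13, 19, 20 and 21.

**Theorem 8.** *Let $\Sigma$ be a set of FDs and $q$ a self-join-free conjunctive query. If $q$ is tame, then $\mathrm{Cert}(\Sigma,q)$ has a first-order rewriting, computable from $\Sigma$ and $q$. Otherwise, it is L-hard and has no such rewriting. Tameness is decidable in polynomial time.*

**Example 9.** The four facts of Example 2, in the order listed, are $f,g,g',f'$ for a bridge of $q_2$. All sets in (B4) are empty.

The query $\exists x\,\mathit{Duty}(x,\mathit{icu},\mathit{mon})$ also has a bridge. It is given by $\theta(x)=\mathit{ann}$, $\theta'(x)=\mathit{bob}$ and the tuples $(\mathit{ann},\mathit{er},\mathit{tue})$ and $(\mathit{bob},\mathit{er},\mathit{tue})$.

Now add to this query an atom $\mathit{Head}(\mathit{icu},x)$ whose first position is a key. Then (B1) forces $\theta=\theta'$ for either atom, which is incompatible with (B3) and (B4). Neither atom has a split, so the extended query is tame.

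A set of FDs on $R$ is a *chain* if its left-hand sides are linearly ordered by inclusion [17].

**Observation 10.** *If the FDs on $R$ form a chain, then an atom over $R$ has no bridge.*

*Proof.* Suppose $U$ violates $X\to A$ and $V$ violates $X'\to A'$, where $X\subseteq X'$. Then $U\cap V$ violates $X\to A$. So (B3) makes $[f,g,g',f']$ open. But this set equals $[f,g,f']\cap[f,g',f']$, which is closed by (B4). ∎

In particular, only attack cycles matter for primary keys, in agreement with [13].

### 3.1 Finding Bridges

The following two lemmata produce bridges, first from sets of positions and then from facts.

**Lemma 11.** *Let $W$ be closed for all atoms other than $F$, and let $P=\mathrm{pos}_F(W)$. Let $U,V$ be open sets of positions of $F$ such that $U\cap V=U\cap P$, this set is closed, and $U$ omits a visible position. Then $F$ has a bridge.*

*Proof.* Choose $\theta,\theta'$ with $[\theta,\theta']=W$. This gives (B1) and $[f,f']=P$. On $U$, let $g$ copy $f$ and let $g'$ copy $f'$. Outside $U$, use new constants that differ between positions and are shared by $g$ and $g'$ exactly on $V\setminus U$.

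Then $[f,g]=[g',f']=U$ and $[g,g']=(U\cap P)\cup(V\setminus U)=V$. All four sets in (B4) equal $U\cap P$. At a visible position outside $U$, the value of $g$ occurs nowhere else in $g$, $E$ or $q$. So $g$ is not an $E$-support, and the same holds for $g'$. ∎

**Lemma 12.** *Let $F$ be an atom over $R$, and let $E$ be a consistent database without $R$-facts. Let $f,g,g',f'$ be $R$-facts such that, among them, exactly the pairs $\{f,g\}$, $\{g,g'\}$ and $\{g',f'\}$ conflict. If $f$ and $f'$ are $E$-supports and $g'$ is not, then $F$ has a bridge.*

*Proof.* Let $\theta$ and $\theta'$ be matches in $E\cup\{f\}$ and $E\cup\{f'\}$. The sets $[f,g']$, $[g,f']$ and $[f,f']$ are closed. Hence so are their intersections $[f,g,f']$, $[f,g',f']$ and $[f,g,g',f']$. If $g$ is not an $E$-support, then $(\theta,\theta',g,g')$ is a bridge.

Otherwise, let $\eta$ be a match in $E\cup\{g\}$. Since $E$ is consistent, $[\eta,\theta']$ and $[\theta,\theta']$ are closed for all atoms other than $F$. Since $f'$ is an $E$-support and $g'$ is not, $[g',f']$ omits a visible position. We apply Lemma 11 in one of two ways.

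- If $[g,g',f']$ is closed, take $U=[g',f']$, $V=[g,g']$ and $W=[\eta,\theta']$. Then $P=[g,f']$ and $U\cap V=U\cap P=[g,g',f']$.
- If $[g,g',f']$ is open, take $U=[g,g',f']$, $V=[f,g]$ and $W=[\theta,\theta']$. Then $P=[f,f']$ and $U\cap V=U\cap P=[f,g,g',f']$. ∎

**Theorem 13.** *Given $\Sigma$ and $q$, one can decide in polynomial time whether $q$ has a bridge, and whether it has an attack cycle.*

*Proof sketch.* We enumerate the FDs that witness openness: three for a bridge and two for an attack cycle. The requirements that sets be closed are Horn conditions and have a least solution. All remaining requirements survive the removal of equalities, so it suffices to test this solution. ∎

## 4 The Case of Tame Queries

All our rewritings have one form. They ask a bounded number of times how a repair deals with a particular fact. Let $N_D[f]$ consist of $f$ and all facts of $D$ that conflict with $f$. Let $D|g$ be $D$ without the facts that conflict with $g$. A fact is *free* in $D$ if it conflicts with no fact of $D$.

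**Definition 14.** We write $D\vdash_0q$ if the free facts of $D$ satisfy $q$. We write $D\vdash_{k+1}q$ if $D\vdash_kq$, or if there is an $f\in D$ such that $D|g\vdash_kq$ for all $g\in N_D[f]$.

Depth $0$ is entailment under IAR semantics [16]. In the terminology of [11], it asks for a match that is conflict-confining. Higher depths are related in spirit to the approximations in [4, 8].

**Lemma 15.** *If $D\models_{\mathrm{AR}}q$, then $D|g\models_{\mathrm{AR}}q$ for all $g\in D$. For every $k$, $D\vdash_kq$ implies $D\models_{\mathrm{AR}}q$, and a first-order sentence expressing $D\vdash_kq$ can be computed from $\Sigma$, $q$ and $k$.*

*Proof.* The repairs of $D|g$ are exactly the repairs of $D$ that contain $g$, which gives the first claim. Every repair contains all free facts and meets $N_D[f]$ for each $f\in D$. The second claim follows by induction on $k$.

Conflicts are definable without quantifiers. A fact belongs to $D|g_1|\cdots|g_j$ iff it belongs to $D$ and conflicts with no $g_i$. By induction on $k$, Definition 14 thus translates into a formula with parameters $g_1,\dots,g_j$ that expresses $D|g_1|\cdots|g_j\vdash_kq$. ∎

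It remains to bound the depth needed for tame queries. We do so by replacing variables with constants, one at a time. The first lemma shows that an unattacked variable can be given the same value in all repairs.

**Lemma 16.** *Suppose $q$ has no bridge and $x$ is unattacked. If $D\models_{\mathrm{AR}}q$, then $D\models_{\mathrm{AR}}q[x/c]$ for some constant $c$.*

*Proof sketch.* We move one repair towards another by inserting a fact $g$ that displaces a support $f$. This can release new supports. A new support that conflicts with an old one yields no new value for $x$, since $x$ is unattacked. Any other new support $f'$ was blocked by a non-support $g'$ that $g$ has displaced, and Lemma 12 turns $f,g,g',f'$ into a bridge. ∎

Call a variable *determined* if it occurs in some atom $F$ at a position in $C_F^+$. A substitution can make a position visible and thereby create bridges. This does not happen for the two kinds of variables that we substitute.

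**Lemma 17.** *If $q$ is tame and $x$ is unattacked or determined, then $q[x/c]$ is tame for every constant $c$.*

Call $q$ *plain* if all its variables are private and, for every atom $F$ and every open set $U$ of its positions, $C_F\subseteq U$ or $U\cap C_F$ is open. The next lemma is the combinatorial core of the classification.

**Lemma 18.** *Let $q$ be tame, and let $C_F$ be closed for every $F\in q$. Then $q$ is plain or has an unattacked variable.*

*Proof sketch.* Without bridges, every atom whose splits affect visible positions has a least split. Suppose that these least splits jointly attack all variables. A minimal subfamily whose unattacked variables form a set closed for all atoms then yields a bridge or an attack cycle. If no split affects a visible position, every non-private variable is unattacked, and queries with only private variables are handled directly by Lemma 11. ∎

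**Theorem 19.** *Let $q$ be tame, with $m$ atoms and $n$ variables. Then $D\models_{\mathrm{AR}}q$ iff $D\vdash_{2^nm}q$. Hence $\mathrm{Cert}(\Sigma,q)$ has a computable first-order rewriting.*

*Proof sketch.* We use induction on $n$. If all $C_F$ are closed, Lemmata 16 and 18 apply. If exactly one is open, Lemma 11 shows that a single step of Definition 14 fixes a determined variable.

Suppose $C_F$ and $C_G$ are both open. We first *assume* that some fact fitting $G$ is kept. This fixes a variable, so induction gives a bounded derivation. Its steps on the relation of $F$ remain valid without the assumption, and they force a fact that fits $F$. That fact fixes a variable, and we apply induction a second time. ∎

## 5 The Case of Bridges and Attack Cycles

Both lower bounds reduce from PATHS. Call a node *active* if it is $s$ or has a predecessor, and in addition it is $t$ or has a successor. All nodes of a path are active iff that path leads from $s$ to $t$. Every other path has an inactive end.

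**Theorem 20.** *If $q$ has a bridge, then $\mathrm{Cert}(\Sigma,q)$ is L-hard.*

*Proof sketch.* We create a support for every active node and glue a copy of the bridge onto every arc. An arc can then block the support at either of its ends, but not both. By Lemma 5, the query holds in all repairs iff some path has only active nodes. ∎

**Theorem 21.** *If $q$ has an attack cycle, then $\mathrm{Cert}(\Sigma,q)$ is L-hard.*

*Proof sketch.* We follow the construction for primary keys in [13]. Every incidence between a node and an arc gives a valuation. In a repair, each active node selects an incidence through $F$, and each arc selects one through $G$. The query holds iff some incidence is selected twice. ∎

## 6 Conclusion and Outlook

We have determined which self-join-free conjunctive queries have a first-order rewriting under arbitrary FDs. Bridges and attack cycles are the only obstructions, and both can be recognised in polynomial time. Whenever a rewriting exists, a bounded number of case distinctions followed by a test for a conflict-free match already suffices.

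The classification carries over to queries with answer variables.

**Corollary 22.** *Let $q(\bar x)$ be a self-join-free conjunctive query with answer variables $\bar x$. The set of tuples $\bar c$ with $D\models_{\mathrm{AR}}q[\bar x/\bar c]$ is first-order definable iff $q[\bar x/\bar c]$ is tame for one, equivalently for every, tuple $\bar c$.*

It also gives a new characterisation of chains, which are known to mark the tractability frontier for counting repairs [17].

**Corollary 23.** *All one-atom queries over $R$ have a first-order rewriting iff the FDs on $R$ are equivalent to a chain.*

Several questions remain. We have not located the boundary between P and coNP-hardness among the queries that are not tame. Our rewritings have quantifier depth exponential in the number of variables, and we do not know whether this is necessary. Finally, it would be interesting to extend the criterion to conditional FDs, and to constraints between different relations such as the disjointness axioms of DL-Lite.

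## A Full Proofs for Section 3

**Proof of Theorem 13.** We begin with attack cycles. For distinct atoms $F,G$ and FDs $X\to A$ and $X'\to A'$ on their relations, compute the least pair $(W,W')$ such that

- $X\subseteq\mathrm{pos}_F(W)$ and $X'\subseteq\mathrm{pos}_G(W')$,
- $W$ is closed for all atoms except possibly $F$, and $W'$ for all atoms except possibly $G$, and
- $W\cap W'$ is closed for all atoms.

These are polynomially many Horn conditions. Test whether the resulting pair is an attack cycle.

If an attack cycle exists, choose FDs violated by its two splits. The least pair for these FDs is contained in the cycle componentwise. It therefore violates the same FDs and attacks at least the same variables, so the test succeeds.

We now turn to bridges for an atom $F$. A *pattern* consists of a set $W$ of variables and, for each position $A$ of $F$, an equivalence relation $\equiv_A$ on the symbols $f,g,g',f'$ such that $f\equiv_Af'$ iff $A\in\mathrm{pos}_F(W)$. Every tuple $(\theta,\theta',g,g')$ has a pattern that records its equalities.

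Conversely, every pattern has a *generic instance*. Its valuations agree exactly on $W$ and otherwise use pairwise distinct new constants. The values $g[A]$ and $g'[A]$ copy $f[A]$ or $f'[A]$ where $\equiv_A$ demands it. Otherwise they are new constants specific to $A$, equal iff $g\equiv_Ag'$.

For each triple of FDs $X_i\to A_i$ on the relation of $F$, compute the least pattern such that

- $X_1\subseteq[f,g]$, $X_2\subseteq[g,g']$ and $X_3\subseteq[g',f']$,
- $W$ is closed for all atoms other than $F$, and
- the four sets in (B4) are closed.

These are again Horn conditions. Test whether the generic instance is a bridge. Only (B2) needs comment. For $g$ to be an $E$-support, it must fit $F$, which fixes the values of $\mathrm{var}(F)$. We must then select $\theta(G)$ or $\theta'(G)$ for every other atom $G$, so that the selections agree with these values and pairwise on shared variables. This is an instance of 2-SAT.

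Suppose a bridge exists, and choose FDs violated by its three sets in (B3). Its pattern satisfies the conditions above and so contains the least one. Hence some map $\pi$ on constants fixes the constants of $q$ and sends the generic instance to this bridge.

The generic instance satisfies (B1) and (B4) by construction. As $\pi$ preserves equalities, the generic instance violates the three FDs, which gives (B3). As $\pi$ preserves matches, it also satisfies (B2). ∎

## B Full Proofs for Section 4

**Proof of Lemma 16.** For a repair $r$ of $D$, let $\mathrm{Val}(r)$ be the set of values of $x$ in the matches of $q$ in $r$.

*Claim 1. Let $F$ be an atom over $R$, and let $E$ be the set of facts of $r$ that are not $R$-facts. Let $\theta$ be a match in $r$, and let $\eta$ be a valuation that maps $q\setminus\{F\}$ into $E$. If $\theta(F)$ and $\eta(F)$ conflict, then $\eta(x)\in\mathrm{Val}(r)$.*

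Since $E$ is consistent, $W=[\theta,\eta]$ is a split of $F$. Let $\zeta$ agree with $\theta$ on the variables attacked by $(F,W)$, and with $\eta$ elsewhere. All variables of $F$ outside $W$ are attacked, so $\zeta(F)=\theta(F)$. In any other atom $G$, either all or none of the variables outside $W$ are attacked, so $\zeta(G)\in\{\theta(G),\eta(G)\}$. Thus $\zeta$ is a match in $r$. As $x$ is unattacked, $\zeta(x)=\eta(x)$. ◁

*Claim 2. For all repairs $r_1,r_2$ there is a repair $r$ with $\mathrm{Val}(r)\subseteq\mathrm{Val}(r_1)\cap\mathrm{Val}(r_2)$.*

Among the repairs $r$ with $\mathrm{Val}(r)\subseteq\mathrm{Val}(r_1)$, choose one that maximises $|r\cap r_2|$. It suffices to show that every match in $r$ is a match in $r_2$.

Suppose that $\theta$ is a match in $r$ with $f=\theta(F)\notin r_2$ for some atom $F$ over $R$. Then some $g\in r_2$ conflicts with $f$. Let $r'$ be a repair that contains $g$ and all facts of $r$ that do not conflict with $g$. Then $r'\cap r_2\supsetneq r\cap r_2$. Moreover, $r$ and $r'$ have the same set $E$ of facts outside $R$. We show $\mathrm{Val}(r')\subseteq\mathrm{Val}(r)$, contradicting the choice of $r$.

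Let $\eta$ be a match in $r'$ and $f'=\eta(F)$. If $f'\in r$, then $\eta$ is a match in $r$. If $f'$ conflicts with an $E$-support in $r$, then $\eta(x)\in\mathrm{Val}(r)$ by Claim 1.

In the remaining case, $f'$ does not conflict with $f$, but it conflicts with some $g'\in r$ that is not an $E$-support. Then $g'\notin r'$, so $g'$ conflicts with $g$. The facts $f,g'\in r$ do not conflict, and neither do $g,f'\in r'$. By Lemma 12, $F$ has a bridge, so this case cannot occur. ◁

Now take a repair $r$ for which $\mathrm{Val}(r)$ is inclusion-minimal. By Claim 2, $\mathrm{Val}(r)$ is contained in $\mathrm{Val}(r')$ for every repair $r'$. It is non-empty since $D\models_{\mathrm{AR}}q$, and any of its elements can serve as $c$. ∎

**Proof of Lemma 17.** An attack cycle of $q[x/c]$ becomes an attack cycle of $q$ when $x$ is added to both splits.

Suppose that $(\theta,\theta',g,g')$ is a bridge for $F[x/c]$ in $q[x/c]$. Extend both valuations by $x\mapsto c$. Then (B1), (B3) and (B4) hold for $F$ in $q$. Since $q$ is tame, (B2) fails, and by symmetry we may assume that $q$ has a match $\eta$ in $E\cup\{g\}$. We show $\eta(x)=c$, which contradicts (B2) for $q[x/c]$.

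If $x$ occurs in an atom $G\ne F$, this follows from $\eta(G)\in\{\theta(G),\theta'(G)\}$. So let $x$ occur only in $F$.

- If $x$ is unattacked, note that $[\eta,\theta]$ is a split of $F$ by (B1) and (B3). This split attacks all variables of $F$ outside it, so it contains $x$.
- If $x$ is determined, it occurs at a position in $C_F^+$. The closed set $[f,g,f']$ contains $C_F$, and hence contains that position.

In both cases $\eta(x)=\theta(x)=c$. ∎

**Proof of Lemma 18.** Call a split $W$ of $F$ *effective* if $\mathrm{pos}_F(W)$ omits a visible position. A split that is not effective attacks only private variables of its own atom. Let $\mathcal G$ be the set of atoms that have an effective split.

We first consider the case $\mathcal G\neq\emptyset$.

*Claim 1. Every $F\in\mathcal G$ has an effective split $W_F$ that is contained in all splits of $F$.*

Let $W_F$ be an inclusion-minimal effective split, and let $W'$ be any split of $F$. The set $W=W_F\cap W'$ is closed for all other atoms. If it were closed for $F$, Lemma 11 with $U=\mathrm{pos}_F(W_F)$ and $V=\mathrm{pos}_F(W')$ would give a bridge. So $W$ is an effective split, and $W=W_F$ by minimality. ◁

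Let $S_F\supseteq W_F$ be the set of variables that $(F,W_F)$ does not attack. By Claim 1, no split of $F$ attacks a variable in $S_F$. We have $S_F\cap\mathrm{var}(F)=W_F\cap\mathrm{var}(F)$. For $G\ne F$, the set $S_F\cap\mathrm{var}(G)$ is either $\mathrm{var}(G)$ or $W_F\cap\mathrm{var}(G)$. Hence $S_F$ is an effective split of $F$. It attacks the same variables as $W_F$, because attack paths consist of attacked variables.

For non-empty $\mathcal H\subseteq\mathcal G$, let $S_{\mathcal H}=\bigcap_{F\in\mathcal H}S_F$. This set is closed for all atoms outside $\mathcal H$.

*Claim 2. $S_{\mathcal G}$ is open for some atom.*

Suppose not. Choose a minimal non-empty $\mathcal H\subseteq\mathcal G$ such that $S=S_{\mathcal H}$ is closed for all atoms. Then $|\mathcal H|\ge2$. For $F\in\mathcal H$, let $S^F=S_{\mathcal H\setminus\{F\}}$, and let $\mathcal O_F$ be the set of atoms for which $S^F$ is open. By minimality, $\mathcal O_F$ is a non-empty subset of $\mathcal H\setminus\{F\}$.

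The sets $\mathcal O_F$ are pairwise disjoint. Indeed, suppose $G\in\mathcal O_F\cap\mathcal O_{F'}$ with $F\ne F'$. Then $S^F\cap S^{F'}=S$, and $\mathrm{pos}_G(S^F)\subseteq\mathrm{pos}_G(S_G)$ omits a visible position. Lemma 11 with $W=S$, $U=\mathrm{pos}_G(S^F)$ and $V=\mathrm{pos}_G(S^{F'})$ gives a bridge for $G$.

We thus have $|\mathcal H|$ disjoint non-empty subsets of $\mathcal H$, and each must be a singleton. Fix $F\in\mathcal H$ and let $\mathcal O_F=\{G\}$. Then $S^F$ is a split of $G$, so $W_G\subseteq S^F\subseteq S_G$. In particular, $S^F$ and $S_G$ contain the same variables of $G$.

It follows that $T=S_F\cap S_G$ and $S=S_F\cap S^F$ contain the same variables of $G$. Hence $T$ is closed for $G$, and thus for all atoms other than $F$. Since $S_G$ is open for $G$, some variable of $G$ lies in $S_G\setminus S_F$. So $(F,S_F)$ attacks a variable of $G$.

If $T$ were also closed for $F$, then some variable of $F$ would lie in $S_F\setminus S_G$, and $S_F,S_G$ would form an attack cycle. Therefore $T$ is a split of $F$, and $W_F\subseteq T\subseteq S_G$.

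Every attack path for $(G,W_G)$ starts in $\mathrm{var}(G)$ and avoids $S_G$, hence also $W_F$. Since $(F,W_F)$ attacks one variable of $G$, it attacks all variables of $G$ outside $W_F$, and therefore all variables on such a path. This shows $S_F\subseteq S_G$. But then $S_{\mathcal H\setminus\{G\}}=S$, contradicting the minimality of $\mathcal H$. ◁

By Claim 2, $S_{\mathcal G}$ is open for some atom $G$, and necessarily $G\in\mathcal G$. As $C_G$ is closed, $S_{\mathcal G}$ contains a variable $x$ of $G$. No split of an atom in $\mathcal G$ attacks $x$. Splits of the remaining atoms attack only private variables of those atoms. Thus $x$ is unattacked.

We now consider the case $\mathcal G=\emptyset$. Every non-private variable is then unattacked, so assume that all variables are private and that $q$ is not plain. Then some atom $F$ has an open set $U$ such that $C_F\not\subseteq U$ and $U\cap C_F$ is closed. Choose $U$ minimal with these properties. Since $U\ne U\cap C_F$, some position in $U$ carries a variable $x$.

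Suppose $x$ is attacked. As atoms share no variables, it is attacked by a split $W'$ of $F$. The set $V=\mathrm{pos}_F(W')$ is open, contains $C_F$, and omits the position of $x$. So $U\cap V$ is a proper subset of $U$ with the same intersection with $C_F$. It is closed by the minimality of $U$.

Let $W$ be the set of variables at the positions in $U\cap V$. Then $W$ is closed for every atom $G\ne F$, since $\mathrm{pos}_G(W)=C_G$. Moreover, $U\cap\mathrm{pos}_F(W)=U\cap V$, and $U$ omits a position in $C_F$, which is visible. Lemma 11 gives a bridge, a contradiction. Hence $x$ is unattacked. ∎

**Proof of Theorem 19.** One direction is part of Lemma 15. For the other, let $D\models_{\mathrm{AR}}q$. We use induction on $n$.

For $n\ge1$, put $k=2^{n-1}m$. Every match of $q[x/c]$ extends to a match of $q$, so Lemma 17 and the induction hypothesis give:

$(\ast)$ If $x$ is unattacked or determined and $D'\models_{\mathrm{AR}}q[x/c]$, then $D'\vdash_kq$.

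If $n=0$, all $C_F$ are closed and $q$ is plain. The first case below then applies and does not use $(\ast)$.

*Case 1: all $C_F$ are closed.* If $q$ has an unattacked variable, then $D\vdash_kq$ by Lemma 16 and $(\ast)$. Otherwise, $q$ is plain by Lemma 18. For each atom $F$, choose a fact $f_F\in D$ that fits $F$.

We claim that every $g\in N_D[f_F]$ fits $F$. If not, the open set $[f_F,g]$ does not contain $C_F$, so $Q=[f_F,g]\cap C_F$ is open. As $C_F$ is closed, $Q\subsetneq Q^+\subseteq C_F$. Every fact that fits $F$ agrees with $g$ on $Q$ and differs from it on $Q^+\setminus Q$, and so conflicts with $g$. A repair containing $g$ then falsifies $q$, a contradiction.

Now apply Definition 14 to the facts $f_F$ in turn. Each step affects one relation only and leaves a free fact that fits its atom. Since all variables are private, these facts form a match. Hence $D\vdash_mq$.

*Case 2: $C_F$ is open for exactly one atom $F$.* Choose $f\in D$ that fits $F$. Let $g\in N_D[f]$ and $Q=[f,g]\cap C_F$.

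The set $Q$ is open. This is clear if $Q=C_F$. Otherwise, $U=[f,g]$ is open and omits a visible position. If $Q$ were closed, Lemma 11 with $W=\emptyset$ and $V=C_F$ would give a bridge.

By Lemma 15, $D|g\models_{\mathrm{AR}}q$, so $q$ has a match in $D|g$. For every such match $\theta$, the fact $\theta(F)$ agrees with $g$ on $Q$ and does not conflict with $g$. It therefore agrees with $g$ on $Q^+$. Since it also agrees with $f$ on $C_F$, we obtain $Q^+\cap C_F=Q$.

As $Q$ is open, some position $A\in Q^+\subseteq C_F^+$ thus carries a variable $x$. This variable is determined, and all matches in $D|g$ map it to $g[A]$. By $(\ast)$, $D|g\vdash_kq$. Since $g$ was arbitrary, $D\vdash_{k+1}q$, and $k+1\le2k$.

*Case 3: $C_F$ and $C_G$ are open for distinct atoms $F,G$.* Let $R$ be the relation of $F$.

*Claim 1. If $D'\models_{\mathrm{AR}}q$ and some free fact $g$ of $D'$ fits $F$ or $G$, then $D'\vdash_kq$.*

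Say $g$ fits $F$, and let $x$ be the variable at a position $A\in C_F^+\setminus C_F$. Every fact of $D'$ that fits $F$ agrees with $g$ on $C_F$, and hence on $C_F^+$ because $g$ is free. So all matches in $D'$ map $x$ to $g[A]$, and $(\ast)$ applies. ◁

*Claim 2. If $D_1\vdash_jq$ and $D_2$ has the same $R$-facts as $D_1$, then $D_2\vdash_j\{F\}$.*

We use induction on $j$. For $j=0$, a free fact of $D_1$ that fits $F$ is also free in $D_2$. For $j>0$, we may assume that $D_1\vdash_jq$ is witnessed by a fact $f$.

If $f$ is an $R$-fact, then $N_{D_1}[f]=N_{D_2}[f]$. For each $g$ in this set, $D_1|g$ and $D_2|g$ have the same $R$-facts, so $f$ witnesses $D_2\vdash_j\{F\}$. Otherwise, $D_1|f\vdash_{j-1}q$, and $D_1|f$ has the same $R$-facts as $D_2$. Then even $D_2\vdash_{j-1}\{F\}$. ◁

*Claim 3. If $D'\models_{\mathrm{AR}}q$ and $D'\vdash_j\{F\}$, then $D'\vdash_{j+k}q$.*

For $j=0$ this follows from Claim 1. In the induction step we reuse the witness of $D'\vdash_j\{F\}$, noting that $D'|g\models_{\mathrm{AR}}q$ for all $g\in D'$. ◁

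To conclude, choose $g\in D$ that fits $G$. It is free in $D|g$, so $D|g\vdash_kq$ by Claim 1. As $D$ and $D|g$ have the same $R$-facts, Claim 2 gives $D\vdash_k\{F\}$. Claim 3 then yields $D\vdash_{2k}q$, and $2k=2^nm$. ∎

## C Full Proofs for Section 5

In both reductions, expressions in angle brackets denote pairwise distinct new constants. Each consists of a fixed tag and a bounded number of nodes, so both constructions are first-order reductions.

**Proof of Theorem 20.** Let $(\theta,\theta',g,g')$ be a bridge for $F$, with $f$, $f'$ and $E$ as in Definition 6. Put $W=[\theta,\theta']$ and $P=[f,f']=\mathrm{pos}_F(W)$.

Consider an instance of PATHS. For every node $v$, let $\theta_v(x)=\theta(x)$ if $x\in W$, and $\theta_v(x)=\langle x,v\rangle$ otherwise. Let $f_v=\theta_v(F)$, and let $E^*$ consist of all facts $\theta_v(G)$ with $G\ne F$. Valuations of distinct nodes agree exactly on $W$, so $E^*$ is consistent by (B1).

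For every arc $e=(u,v)$ and every $h\in\{g,g'\}$, define a fact $h_e$ by
$$h_e[A]=\begin{cases}f_u[A]&\text{if }h[A]=f[A],\\ f_v[A]&\text{if }h[A]=f'[A],\\ \langle A,e,h[A]\rangle&\text{otherwise.}\end{cases}$$
The first two cases overlap only for $A\in P$, where they give the same value. At each position, the facts $f_u,g_e,g'_e,f_v$ satisfy the same equalities as $f,g,g',f'$.

Let $D$ consist of $E^*$, the facts $f_v$ for all active nodes $v$, and the facts $g_e,g'_e$ for all arcs $e$.

*Claim 1. Every $f_v$ is an $E^*$-support, and no $h_e$ is.*

The first part is witnessed by $\theta_v$. For the second, let $e=(u,v)$ and define a map $\pi$ on constants. It sends $\langle x,u\rangle$ to $\theta(x)$, sends $\langle x,w\rangle$ to $\theta'(x)$ for all $w\ne u$, sends $\langle A,e,c\rangle$ to $c$, and fixes all other constants. Then $\pi(E^*)\subseteq E$ and $\pi(h_e)=h$. A match in $E^*\cup\{h_e\}$ would thus give a match in $E\cup\{h\}$, contradicting (B2). ◁

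*Claim 2. Let $e=(u,v)$ be an arc.*

1. *Among the facts $f_w$, the fact $g_e$ conflicts exactly with $f_u$, and $g'_e$ exactly with $f_v$.*
2. *The facts $g_e$ and $g'_e$ conflict.*
3. *For an arc $d\ne e$ and $h,\tilde h\in\{g,g'\}$, the facts $h_e$ and $\tilde h_d$ do not conflict if $h=\tilde h$ or if $e$ and $d$ share no node.*

Let $Z_h=[f,h,f']$, which is closed by (B4). On $Z_h$, the fact $h_e$ has the values common to all $f_w$. Each of its other values is specific to $u$, to $v$, or to $e$.

Hence $[h_e,f_w]=Z_h$ for $w\notin\{u,v\}$. Together with (B3) and (B4), this gives items 1 and 2. If $e$ and $d$ share no node, then $[h_e,\tilde h_d]=Z_h\cap Z_{\tilde h}$, which is closed.

Otherwise, the arcs are consecutive, say $d=(v,w)$ with $w\ne u$. Then $h_e$ and $h_d$ agree at a position iff both agree with $f_v$ there. So $[h_e,h_d]=[h,f']\cap[h,f]=Z_h$, which is closed. ◁

We now apply Lemma 5. Suppose that $s=v_0,\dots,v_j=t$ is a path with arcs $e_1,\dots,e_j$, and that a set $H$ as in the lemma exists. All $v_i$ are active. To block $f_{v_0}$, the set $H$ must contain $g_{e_1}$. It then omits $g'_{e_1}$, so it must contain $g_{e_2}$ to block $f_{v_1}$, and so on. Eventually $g'_{e_j}\notin H$, and $f_t$ is not blocked. Hence no such $H$ exists, and $D\models_{\mathrm{AR}}q$.

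Suppose instead that $s$ and $t$ lie on different paths. On every path whose first node is inactive, put all $g'_e$ into $H$. On every other path the last node is inactive, and we put all $g_e$ into $H$. By Claims 1 and 2, $H$ is consistent, contains no support, and blocks $f_v$ for every active $v$. Hence $D\not\models_{\mathrm{AR}}q$. ∎

**Proof of Theorem 21.** Let $(F,W)$ and $(G,W')$ form an attack cycle, and consider an instance of PATHS. An *incidence* is a pair $i=(v,e)$ where $v$ is an end of the arc $e$. Define
$$\theta_i(x)=\begin{cases}\langle x\rangle&\text{if }x\in W\cap W',\\ \langle x,v\rangle&\text{if }x\in W\setminus W',\\ \langle x,e\rangle&\text{if }x\in W'\setminus W,\\ \langle x,v,e\rangle&\text{otherwise.}\end{cases}$$
Let $D$ contain $\theta_i(q)$ for all incidences $i$, except that $\theta_i(F)$ is omitted when the node of $i$ is inactive.

Valuations of distinct incidences agree exactly on $W$ if they share the node, on $W'$ if they share the arc, and on $W\cap W'$ otherwise. So the conflicts of $D$ are precisely the pairs of $F$-facts with the same node and the pairs of $G$-facts with the same arc.

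Both $F$ and $G$ contain a variable outside $W$ and a variable outside $W'$. Each of their facts therefore identifies its incidence. Consequently, a repair selects one incidence for every active node and one for every arc, and keeps all facts of the other relations.

*Claim. A repair satisfies $q$ iff some incidence is selected by both its node and its arc.*

If $i$ is selected twice, then $\theta_i$ is a match. Conversely, let $\eta$ be a match with $\eta(F)=\theta_i(F)$ and $\eta(G)=\theta_j(G)$. Since $q$ has no self-joins, $\eta$ agrees on each atom with the valuation of some incidence.

The value of any variable outside $W$ records an arc, and two such variables in a common atom record the same arc. Following an attack path of $(F,W)$ to a variable of $G$ shows that $i$ and $j$ have the same arc. Symmetrically, an attack path of $(G,W')$ shows that they have the same node. Thus $i=j$. ◁

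If a path with $\ell$ arcs leads from $s$ to $t$, its $\ell+1$ nodes and $\ell$ arcs make $2\ell+1$ selections among $2\ell$ incidences. Some incidence is selected twice, so $D\models_{\mathrm{AR}}q$.

Otherwise, every path has an inactive end. Fix one on each path, and let all active nodes and all arcs select the incidence on the side facing that end. No incidence is selected twice, so $D\not\models_{\mathrm{AR}}q$. ∎

## D Full Proofs for Section 6

**Proof of Corollary 22.** The tests in the proof of Theorem 13 depend on which positions carry constants, but not on which constants they carry. So tameness of $q[\bar x/\bar c]$ does not depend on $\bar c$.

If these queries are tame, the depth in Theorem 19 is the same for all $\bar c$. The sentence from Lemma 15, with $\bar x$ left free, then defines the answers. Conversely, substituting any $\bar c$ into a defining formula gives a rewriting of $q[\bar x/\bar c]$, which is therefore tame by Theorem 8. ∎

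**Proof of Corollary 23.** Equivalent sets of FDs have the same closed sets, and a one-atom query has no attack cycle. So the direction from right to left follows from Observation 10 and Theorem 19.

For the converse, suppose that $U,V$ are open and $U\cap V$ is closed. Choose $A\in V\setminus U$, and let $F$ carry a constant at $A$ and private variables elsewhere. Let $W$ consist of the variables at the positions in $U\cap V$. Lemma 11 gives a bridge, so $\{F\}$ has no rewriting by Theorem 20.

Hence, if all one-atom queries have a rewriting, the open sets are closed under intersection. If there are no open sets, the FDs are equivalent to the empty chain. Otherwise, let $X_1$ be the least open set, and let $X_{i+1}$ be the least open set containing $X_i^+$, for as long as one exists.

The FDs $X_i\to A$ with $A\in X_i^+$ form a chain and follow from $\Sigma$. Given an open set $U$, take the largest $i$ with $X_i\subseteq U$. Then $X_i^+\not\subseteq U$, since otherwise $X_{i+1}\subseteq U$. So $U$ violates the chain, and the chain is equivalent to the FDs on $R$. ∎
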